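# Decorrelation at the Statistical Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A cut on a discriminant is most useful in a resonance search when it keeps the same fraction of background at every mass. A conditional normalizing flow achieves this without changing the separation at fixed mass, but the guarantee requires a perfect fit. We construct a monotone conditional map from $O(n)$ background events, with guarantees for every discriminant and every background distribution. At all working points and in all windows of $d$ protected attributes, its sculpting is $O(\sqrt{d\log n/n})$. For signals monotone in the discriminant, it falls short of the perfectly fitted flow by at most the same order. The bounds shrink with the window and the background efficiency, and a lower bound shows that they are optimal up to a constant for narrow windows. The results are theoretical, and no experiments are reported.

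## 1 Introduction

Resonance searches in high energy physics look for a localized excess above a smooth mass spectrum. A classifier is usually applied first to suppress the background. If its background efficiency depends on the mass, the selection can create a bump of its own, an effect known as sculpting.

Klein and Golling [1] remove this dependence by passing the classifier output through a normalizing flow conditioned on the mass. A perfectly fitted flow is independent of the mass and preserves the ordering of events at each mass. They report that a good fit is hard to obtain when the correlation is strong, and they recommend partial decorrelation during training. Later work estimates the same map by optimal transport [2, 3]. Its quality still depends on learning a conditional distribution, and Ref. [3] leaves the uncertainty of the map to future work.

In this work we show that the conditional distribution does not have to be learned. We give a map that is strictly increasing in the discriminant, and we bound both its sculpting and its loss of signal relative to the perfect flow. The bounds hold in finite samples, without smoothness assumptions, however strong the correlation is. We know of no earlier result that gives both bounds for continuous attributes without regularity assumptions.

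## 2 Method

A background event is a pair $(S,M)$, with discriminant $S\in(0,1)$ and protected attributes $M\in\mathbb R^d$. Its law $P$ is arbitrary, and $P(W)$ means $P(M\in W)$. The discriminant is fixed before calibration. It may be a raw classifier or the output of an imperfect flow.

A selection $\pi(s,m)\in[0,1]$ is the probability of keeping an event. It is *exactly decorrelated* at working point $t$ if $E[\pi\mid M]=t$. For a bounded function $r(s,m)$, define

$$\operatorname{opt}_t(r)=\sup\{E[r\pi^*]:\ E[\pi^*\mid M]=t\}.$$

If $r$ is the signal-to-background density ratio, then $E[r\pi]$ is the signal efficiency.

A perfect increasing flow with a uniform base outputs the conditional distribution function $F(S\mid M)$. When $F$ is continuous in $s$, the cut $F>1-t$ attains $\operatorname{opt}_t(r)$ for every $r$ that is non-decreasing in $s$, by Lemma 1 below. Thus $\operatorname{opt}_t$ is the performance at which Refs. [1–3] aim.

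With finite data, monotonicity and small sculpting do not ensure a useful selection. Divide the mass axis into very fine stripes, and output $1-t+ts$ on an evenly spaced fraction $t$ of them and $(1-t)s$ on the rest. This map preserves the ROC curve at every mass. Its cut at $1-t$ barely sculpts any wide window, yet it ignores $S$. A guarantee must therefore cover the signal efficiency too.

**Existing approaches.** Penalties such as DisCo [4] and MoDe [5] act during training and can precede our method. Calibration in bins gives finite-sample control within each bin, but can have worst-case error of order $n^{-1/(d+2)}$ (App. A). The closest bound on background rates is that of Bharti et al. [6], who use betting to control overlapping groups along a data stream. It has the same form as our sculpting bound, but covers one working point and does not bound the signal loss. App. A discusses other work and the origin of our tools.

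**Certifying signal efficiency on the background.** The perfect flow may be impossible to learn. The shortfall from it is nevertheless bounded by an observable background average.

**Lemma 1.** *Let $r$ be bounded and non-decreasing in $s\in[0,1]$. For every threshold function $\tau(m)\in[0,1]$,*

$$\operatorname{opt}_t(r)-E[r(S,M)1\{S>\tau(M)\}]\le E\big[r(\tau(M),M)\,(t-1\{S>\tau(M)\})\big].$$

*Proof.* Let $\pi^*$ be exactly decorrelated. Considering the cases $S>\tau$ and $S\le\tau$ gives

$$\big(r(S,M)-r(\tau,M)\big)\big(\pi^*-1\{S>\tau\}\big)\le0 .$$

Take expectations and use $E[r(\tau(M),M)\pi^*]=tE[r(\tau(M),M)]$. ∎

For $r=\pm1_W(m)$, the left side is the sculpting in the window $W$, with either sign. Sculpting and signal loss can therefore be controlled together.

**Decorrelation by betting.** Fix working points $0<t_1<\dots<t_J<1$ and a finite family $\mathcal W$ of windows. Fix also a finite *dictionary* $\mathcal R$ of measurable functions $r:[0,1]\times\mathbb R^d\to[-1,1]$ such that:

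- each $r$ is continuous and non-decreasing in $s$;
- each $r$ is assigned a window $W(r)\in\mathcal W$ outside which it vanishes;
- for each $W\in\mathcal W$, both $\pm1_W$ belong to $\mathcal R$ and are assigned $W$.

Let $\mathcal Y=\{2^{-a}:a=0,\dots,\lceil\frac12\log_2n\rceil\}$. Introduce one bettor $k=(r,j,y)$ for each function, working point and $y\in\mathcal Y$, so there are $N=J|\mathcal R||\mathcal Y|$ bettors. Bettor $k$ has initial wealth $G_{k,0}=1$, stake $\lambda_k=y/(1+2y)\le1/3$, and payoff

$$h_k(\tau,s,m)=r(\tau_j,m)\,(t_j-1\{s>\tau_j\}).$$

We process independent background events $(S_i,M_i)$, $i=1,\dots,n$. Before event $i$, define thresholds at every $m$ by

$$\tau^{(i)}(m)\in\operatorname*{arg\,min}_{1\ge\tau_1\ge\dots\ge\tau_J\ge0}\ \sum_{k=(r,j,y)}G_{k,i-1}\lambda_k\int_0^{\tau_j}r(a,m)\,da. \tag{1}$$

This is a convex isotonic problem. We take the minimizer of least norm, which is measurable in $m$. We then update the wealths:

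$$G_{k,i}=G_{k,i-1}\big(1+\lambda_kh_k(\tau^{(i)}(M_i),S_i,M_i)\big).$$

**Lemma 2.** *For every sequence of events the total wealth never increases. In particular, $0<G_{k,n}\le N$.*

*Proof.* Write $\tau=\tau^{(i)}(M_i)$ and $z_j=1\{S_i>\tau_j\}-t_j$. The direction $z$ is feasible at $\tau$ in (1), because:

- if $\tau_j=\tau_{j+1}$, then $z_j-z_{j+1}=t_{j+1}-t_j>0$;
- if $\tau_1=1$, then $z_1=-t_1<0$;
- if $\tau_J=0$, then $z_J=1-t_J>0$.

The derivative of the objective along $z$ is therefore non-negative. It equals $-\sum_kG_{k,i-1}\lambda_kh_k$, which is minus the change in total wealth. Each wealth stays positive since $|\lambda_kh_k|\le1/3$. ∎

**The decorrelated discriminant.** Set $t_0=0$ and $t_{J+1}=1$. Given $(s,m)$, let $j$ be the least index with $s>\tau^{(i)}_j(m)$, or $J+1$ if there is none. Define

$$T_i(s,m)=1-t_j+s\,(t_j-t_{j-1}).$$

This map is strictly increasing in $s$. For every $j\le J$, we have $T_i>1-t_j$ exactly when $s>\tau^{(i)}_j(m)$. The output is

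$$U=T_I(S,M),$$

where the seed $I$ is uniform on $\{1,\dots,n\}$ and drawn independently for each event.

The seed can also be *frozen*. Suppose a finite partition of the attribute space into cells of probability at most $1/n$ is known. For a mass on a bounded range with density at most $p_{\max}$, bins of width $1/(np_{\max})$ suffice. Draw one seed per cell, once. Then $U$ is a deterministic function of $(S,M)$ with exactly the same ROC curve as $S$ at every mass, as in Ref. [1].

## 3 Results

Below, $P$ and $E$ refer to a new event and its seed, with the calibration held fixed. Confidence levels refer to the calibration sample and any frozen seeds. A *box* is a product of $d$ intervals.

**Theorem 1.** *Let $n\ge2$, $0<\delta\le1/2$ and $\Lambda=d\log(n/\delta)$. Use $n$ events to build the dictionary of App. D, and $n$ more to run the method. For every law $P$, the following holds with probability at least $1-\delta$. Simultaneously for all $t\in[0,1]$, all boxes $W$ and all non-decreasing $\varphi:(0,1)\to[0,1]$,*

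$$\big|P(U>1-t,\ M\in W)-tP(W)\big|\le\varepsilon(t,W), \tag{2}$$

$$E\big[\varphi(S)1_W(M)1\{U>1-t\}\big]\ge\operatorname{opt}_t(\varphi1_W)-\varepsilon(t,W). \tag{3}$$

*Here, with a universal constant $C$,*

$$\varepsilon(t,W)=C\left(\sqrt{\frac{t(1-t)P(W)\Lambda}{n}}+\frac{\Lambda}{n}\right).$$

*The same holds with frozen seeds.*

**Model settings.** An analysis usually needs only a few working points and a fixed set of bin edges. A small dictionary then suffices, and the constants are explicit. Any particular monotone signal hypothesis that is continuous in $s$ can be included after scaling.

**Theorem 2.** *Fix a dictionary and $0<\delta<1$, and let $L=\log(N^2/\delta)$. For every law $P$, with probability at least $1-\delta$, all $r\in\mathcal R$ and $j\le J$ satisfy*

$$\operatorname{opt}_{t_j}(r)-E[r\,1\{U>1-t_j\}]\le2.2\sqrt{\frac{t_j(1-t_j)P(W(r))L}{n}}+\frac{6L}{n}.$$

*With frozen seeds this holds with constants $3.7$ and $11$, with probability at least $1-2\delta$.*

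The proof is in Apps. B and C. Each calibration event costs $N$ wealth updates and one solution of (1), for which pool-adjacent-violators applies [7]. Evaluating $T_i$ requires the wealths before step $i$, either stored or recomputed. The dictionary of Theorem 1 has size $n^{O(d)}$.

**Signal separation.** Write $w=P(W)$, and suppose the signal density ratio is $\kappa\varphi(s)1_W(m)/w$. By (3), the signal efficiency is below that of the perfect flow by at most

$$C\kappa\left(\sqrt{\frac{t\Lambda}{nw}}+\frac{\Lambda}{nw}\right).$$

This depends on the number $nw$ of calibration events in the window, and not on how the background varies inside it.

The bound extends by linearity to positive mixtures of such signals. For $d=1$, these include $\varphi(s)\psi(m)$ for every bounded unimodal $\psi\ge0$. None of these signals has to be specified in advance. When $F$ is continuous, the selection also converges to that of the perfect flow, so non-monotone signals are covered asymptotically (App. F).

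**Decorrelation.** Suppose $ntw\ge\Lambda$ and the search contains $n_{\rm data}$ background events. By (2), the expected spurious excess in $W$ is at most $2C\sqrt{\Lambda n_{\rm data}/n}$ Poisson standard deviations. This is uniform over windows and cuts, so both may be scanned.

Ref. [1] measures sculpting by the Jensen–Shannon divergence between the mass histograms of passing and failing events. Let $\mathcal W$ contain $K$ bins that partition the mass range, with probabilities $w_a$ satisfying $nt(1-t)w_a\ge57L$. For the unfrozen map at $t=t_j$, Theorem 2 gives the population bound (App. F)

$$\mathrm{JSD}\le\frac{12.5\,KL}{n\,t(1-t)}. \tag{4}$$

**The statistical limit.** No method improves on both (2) and (3) by more than a constant factor in narrow windows.

**Theorem 3.** *Let $0<t\le1/2$, let $K\ge1$ be an integer, and put*

$$w=1/K,\qquad D=\max(1,\lfloor d/2\rfloor),\qquad H=D\log\Big(1+\frac K{2D}\Big).$$

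*Assume $H\le2ntw$. For every procedure, possibly randomized, that builds a selection from $n$ background events, there is a background on which the following occurs with probability at least $1/4$. In some box $W$ of probability $w$, either the sculpting or the shortfall from $\operatorname{opt}_t(1\{s>1/2\}1_W)$ exceeds*

$$\sqrt{\frac{twH}{32n}}.$$

The proof is in App. E. If $K\ge\max(4d^2,n^\gamma)$ for a fixed $\gamma>0$, then $H\ge\frac\gamma6d\log n$. For fixed $\delta$, the two theorems then match in $n$, $t$, $w$ and $d$, including the logarithm. For wider windows the gap is at most of order $\sqrt\Lambda$.

## 4 Conclusion

We have given finite-sample versions of the two properties that conditional flows have when fitted perfectly: absence of sculpting and optimal signal efficiency. They hold for any discriminant and any background, at all working points at once, and no decorrelation is needed during training. App. G gives a weaker extension to vector-valued discriminants. The results also apply to demographic parity with continuous sensitive attributes.

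The guarantees concern windows rather than single mass values, and Theorem 3 shows that very narrow windows cannot be controlled. Our map has jumps in $s$, and its frozen version is rough in $m$. The calibration sample must follow the background distribution, so mismodelling is not addressed. Finally, the factor $\sqrt L$ is appreciable at realistic sample sizes, and a well-fitted flow may sculpt less on a smooth benchmark. A numerical comparison remains to be done.

## A Existing approaches

Conformal calibration has been applied to anomaly scores in particle physics [8], including in bins of a conditioning variable [9]. Coverage on overlapping groups is studied in Refs. [6, 10, 11], with lower bounds in Ref. [12]. Ordered quantiles at several levels are calibrated marginally in Refs. [13, 14], and Ref. [15] treats omniprediction for proper quantile losses.

In algorithmic fairness, finite-sample guarantees are available for finitely many groups [16, 17]. Ref. [18] treats a related problem with a continuous conditioning variable. It obtains the rate $n^{-1/3}$, up to logarithms, under a Lipschitz assumption and for different error measures.

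Several of our tools are borrowed.

- Predicting so that no bettor gains is defensive forecasting [19]. It has been developed for quantiles [20] and through variational inequalities [21].
- The feasible direction in Lemma 2 is a form of the inward flow property of Ref. [13].
- Lemma 1 is the Neyman–Pearson argument, used as threshold calibration is used in omniprediction [22, 23].
- Sampling a random iterate follows Ref. [24], and freezing one seed per cell follows Refs. [23, 25].

Our contribution is to combine these into a monotone map that competes with *all* exactly decorrelated selections, in every window and at every working point, at the optimal rate.

**Binned calibration.** Let $M$ be uniform on $(0,1)^d$ and $t=1/2$. Take $b^d$ equal cubic cells, each with an odd number $k=n/b^d$ of calibration events, and cut at the sample median in each cell.

First let $S$ be uniform and independent of $M$. The median $\tau$ is symmetric about $1/2$, with density at most $\sqrt k$. The expected shortfall for $\varphi=1\{s>1/2\}$ is therefore $E(\tau-1/2)_+\ge1/(8\sqrt k)$.

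Next let $S$ be the first coordinate of $M$. An event in the window $\{m_1<1/(4b)\}$ passes only if its cell median lies in the lowest quarter of the cell. This has probability at most $1/4$, so the expected sculpting is at least $1/(16b)$.

For every $b$, one of these two errors is at least $n^{-1/(d+2)}/16$. Theorem 1 gives $O(\sqrt{d\log n/n})$ on both backgrounds.

## B Finite dictionaries

We prove the first part of Theorem 2. Put $\ell=L/n$. For a bettor $k=(r,j,y)$, define

$$\mu=E\,h_k(\tau^{(I)}(M),S,M),\qquad v=E\,h_k(\tau^{(I)}(M),S,M)^2.$$

Neither depends on $y$. By Lemma 1, averaged over the seed, it suffices to bound $\mu$.

**From wealth to population averages.** Let $h_i$ be the payoff at step $i$. Let $\mu_i$ and $v_i$ be its first two moments conditional on the preceding events. Since $\tau^{(i)}$ depends only on those events, $\mu=\frac1n\sum_i\mu_i$ and $v=\frac1n\sum_iv_i$.

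For $|x|\le\lambda$ we have $(1+x)^{-1}\le1-x+x^2/(1-\lambda)$. Hence the conditional expectation of $(1+\lambda h_i)^{-1}$ is at most $\exp(-\lambda\mu_i+\lambda^2v_i/(1-\lambda))$. Iterating shows that

$$Z_k=G_{k,n}^{-1}\exp\Big(n\lambda\mu-\frac{n\lambda^2v}{1-\lambda}\Big)$$

has expectation at most one. By Markov's inequality and a union bound, all $Z_k\le N/\delta$ with probability at least $1-\delta$. On this event, Lemma 2 gives, for every bettor,

$$\mu\le\frac{\lambda v}{1-\lambda}+\frac\ell\lambda. \tag{5}$$

**Bounding the variance.** Fix $W$ and $t=t_j$. Write

$$\chi=1\{U>1-t\},\qquad\sigma^2=t(1-t)P(W),\qquad\Delta=E[1_W(\chi-t)].$$

Let $B$ be the largest $\mu$ at this working point among functions assigned to $W$. These include $\pm1_W$, so $B\ge|\Delta|$. Each of them satisfies

$$v\le E[1_W(t-\chi)^2]=\sigma^2+(1-2t)\Delta\le\sigma^2+B. \tag{6}$$

Insert (6) into (5), solve for $B$, and use $y=\lambda/(1-2\lambda)\le1$. For every $y\in\mathcal Y$,

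$$B\le y\sigma^2+\ell(1+y)(2+1/y)\le y\sigma^2+\ell/y+5\ell.$$

If $\sigma^2\le\ell$, the choice $y=1$ gives $B\le\sigma\sqrt\ell+6\ell$.

Otherwise $y^*=\sqrt\ell/\sigma$ lies in $[n^{-1/2},1]$, because $\sigma\le1/2$ and $L\ge1$. Some $y\in\mathcal Y$ is within a factor $\sqrt2$ of $y^*$, and it gives $B\le(3/\sqrt2)\sigma\sqrt\ell+5\ell$.

In both cases,

$$B\le2.2\,\sigma\sqrt\ell+6\ell. \tag{7}$$

This proves the claim. ∎

## C Freezing the seed

Condition on a calibration sample for which (7) holds. Let $I_c$ be the seed of cell $c$. For fixed $(r,j)$, set

$$Y_c=E\big[1_c(M)\,h_k(\tau^{(I_c)}(M),S,M)\,\big|\,I_c\big].$$

By Lemma 1, the shortfall of the frozen selection is at most $\sum_cY_c$.

The $Y_c$ are independent, their means sum to $\mu$, and $|Y_c|\le P(c)\le1/n$. Cauchy–Schwarz within each cell bounds the sum of their variances by $v/n$. Bernstein's inequality then gives, with probability at least $1-e^{-L}$,

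$$\sum_cY_c\le\mu+\sqrt{2v\ell}+\tfrac43\ell.$$

By (6) and (7), $v\le(\sigma+\sqrt{6\ell})^2$. The right side is therefore at most $3.7\sigma\sqrt\ell+11\ell$. A union bound over at most $N$ pairs $(r,j)$ costs at most $\delta$, which completes Theorem 2. ∎

## D All windows and working points

We prove Theorem 1. We may assume $d\le n$, since otherwise $\Lambda/n\ge1$ and the statement is trivial.

**The dictionary.** The first $n$ events define a grid on each of the $d+1$ coordinates. Let $\mathcal W$ consist of the closed boxes with endpoints on the grid. There are at most $n^{2d}$ of them.

Let $0=a_0<a_1<\dots<a_q=1$ be the distinct observed values of $S$, together with $0$ and $1$. Let the ramp $\varphi_l$ equal $0$ up to $a_l$, equal $1$ from $a_{l+1}$, and be linear in between.

The dictionary contains $\pm1_W$ and $\varphi_l1_W$ for all $W\in\mathcal W$ and all $l$. Take $t_j=j/n$ for $1\le j<n$. Conditionally on the grid, apply Theorem 2 with $\delta/3$. Then $L=O(\Lambda)$.

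**The grid is fine.** Represent each coordinate as the quantile transform of a uniform variable. Each open gap of its grid, including the two outer gaps, has probability at most the corresponding uniform spacing. A given spacing exceeds $g$ with probability at most $e^{-ng}$. So with probability at least $1-\delta/3$, every gap has probability at most

$$g=\frac1n\log\frac{3(d+1)(n+1)}\delta,$$

and $(2d+1)g=O(\Lambda/n)$.

**Boxes and signals.** Given a box $W$, let $W'\subseteq W$ be the box spanned by the grid values in its $d$ intervals. It may be empty, in which case its errors are zero. The difference $W\setminus W'$ is covered by at most $2d$ gaps, so it has probability at most $2dg$.

The indicator of any non-empty upper interval of $(0,1)$ agrees with some ramp outside one gap. Replacing $r$ by $r'$ changes $E[r(\pi^*-\pi)]$ by at most $E|r-r'|$. At the working points $t_j$, Theorem 2 therefore gives (2) for all boxes and (3) for all such indicators. The additional error is at most $(2d+1)g$. Integrating over $\varphi(s)=\int_0^11\{\varphi(s)>x\}\,dx$ gives (3) for general $\varphi$.

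**Working points.** Both claims are exact at $t=0$ and $t=1$. For $t_j\le t\le t_{j+1}$, the cut at $t$ lies between the cuts at $t_j$ and $t_{j+1}$. This gives (2) with an additional error $1/n$.

For $0\le r\le1$, multiplying an exactly decorrelated selection by $t_j/t$ shows that $\operatorname{opt}_t(r)\le\operatorname{opt}_{t_j}(r)+1/n$. This gives (3).

In both cases, replacing $t_j(1-t_j)$ or $t_{j+1}(1-t_{j+1})$ by $t(1-t)$ costs $O(\sqrt\Lambda/n)$. The total failure probability, including freezing, is at most $\delta$. ∎

## E The lower bound

We prove Theorem 3 by reduction to hypothesis testing.

**The windows.** For $d=1$, let $M$ be uniform on $(0,1)$. For $d\ge2$, let it be uniform on the $D$ segments

$$\{xe_{2i-1}+(1-x)e_{2i}:0<x<1\},\qquad i=1,\dots,D,$$

where the $e_i$ are the coordinate vectors. Split each segment into $K$ equal pieces.

For each $\theta\in\{1,\dots,K\}^D$, there is a box $W_\theta$ that selects piece $\theta_i$ of segment $i$ for every $i$. For $d\ge2$, take the product of the rectangles $[0,\theta_i/K]\times[0,1-(\theta_i-1)/K]$, leaving any remaining coordinate free. Then $P(W_\theta)=w$. Also $P(W_\theta\cap W_{\theta'})=wO/D$, where $O$ counts the indices at which $\theta$ and $\theta'$ agree.

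**The backgrounds.** Given $M$, let $S$ be uniform on $(1/2,1)$ with probability $p(M)$, and uniform on $(0,1/2)$ otherwise. Put $\xi=\sqrt{H/(2ntw)}\le1$.

Under $P_0$, set $p\equiv t$. Under $P_\theta$, set $p=t(1+\xi)$ on $W_\theta$ and $p=t$ elsewhere. Let $\eta=t\xi/4$, so that $\eta w$ is the bound in the theorem.

**No selection works for both.** Let $\alpha_\theta$ be the mean pass probability of events with $S>1/2$ and $M\in W_\theta$. For a given selection, it is the same under $P_0$ and $P_\theta$. The shortfall under $P_0$ is $wt(1-\alpha_\theta)$. If this is at most $\eta w$, the sculpting under $P_\theta$ is at least

$$w\big(t(1+\xi)\alpha_\theta-t\big)\ge w(t\xi-2\eta)=2\eta w.$$

Let $A$ be the event that the returned selection has $P_0$-shortfall at most $\eta w$ in every $W_\theta$. If $P_0^n(A)\le3/4$, the theorem holds with the background $P_0$. Otherwise it suffices to find $\theta$ with $P_\theta^n(A)\ge1/4$.

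**The backgrounds are hard to distinguish.** Let $Q$ be the uniform mixture of the $P_\theta^n$. The one-event likelihood ratios of $P_\theta$ and $P_{\theta'}$ have inner product under $P_0$ equal to

$$1+\frac{wt\xi^2}{1-t}\,\frac OD\le1+\frac{HO}{nD}.$$

For independent uniform $\theta$ and $\theta'$, the count $O$ is binomial with parameters $D$ and $1/K$. Thus

$$1+\chi^2(Q\,\|\,P_0^n)\le E\,e^{HO/D}=\Big(1+\frac{e^{H/D}-1}K\Big)^D=\Big(1+\frac1{2D}\Big)^D<2.$$

The total variation distance is at most $\frac12\sqrt{\chi^2}<\frac12$. Hence $Q(A)>1/4$, and the required $\theta$ exists. Independent randomness in the procedure does not change this bound. ∎

## F Signal separation and divergence

**Convergence to the perfect flow.** Assume $F(\cdot\mid m)$ is continuous and fix $t\in(0,1)$. Let $q(m)$ be a conditional $(1-t)$-quantile and $\pi^*=1\{S>q(M)\}$. Let $\pi_n$ be the pass probability from Theorem 1 with $\delta=n^{-2}$. By the Borel–Cantelli lemma, (2) and (3) almost surely hold for all large $n$. We have

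$$E\big[|S-q(M)|\,|\pi^*-\pi_n|\big]=E[S(\pi^*-\pi_n)]-E[q(M)(t-\pi_n)].$$

The first term on the right has non-positive limit superior, by (3). The second tends to zero by (2), because linear combinations of box indicators are dense in $L^1$ and $|t-\pi_n|\le1$.

Since $S\ne q(M)$ almost surely, it follows that $E|\pi^*-\pi_n|\to0$. The efficiency of every signal that is absolutely continuous with respect to $P$ therefore converges to its efficiency under the perfect flow.

**Proof of (4).** Let $\Delta_a$ be the signed sculpting in bin $a$, and let $\sigma_a^2=t(1-t)w_a\ge57\ell$. Theorem 2 gives

$$|\Delta_a|\le3\sigma_a\sqrt\ell\le0.4\,\sigma_a^2.$$

The overall efficiency $e=t+\sum_a\Delta_a$ therefore satisfies $e\ge0.6t$ and $1-e\ge0.6(1-t)$. Also $\sum_a\Delta_a^2/w_a\le9Kt(1-t)\ell$.

The $\chi^2$ divergences of the passing and failing histograms from $(w_a)$ are at most this sum divided by $e^2$ and $(1-e)^2$, respectively. The JSD, in nats, is at most their average. This is because the midpoint minimizes the average Kullback–Leibler divergence, which $\chi^2$ dominates. Substitution gives (4).

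## G Vector-valued discriminants

Let $S$ take values in $[0,1]^p$. Fix a finitely supported target law $\nu$ on $[0,1]^p$, and regions $A_j$ with $t_j=\nu(A_j)\in(0,1)$. Let $\rho(u,s)=|u-s|^2/p$. Let $\rho^*$ be the infimum of $E\rho(U^*,S)$ over possibly randomized outputs $U^*$ that have law $\nu$ given $M$. This is the conditional transport problem considered in Ref. [2].

Use the payoffs $h_k(u,m)=\pm1_W(m)(t_j-1\{u\in A_j\})$ with the same stakes as before, so that $N=2J|\mathcal W||\mathcal Y|$. Replace (1) by

$$T_i(s,m)\in\operatorname*{arg\,min}_{u\in\operatorname{supp}\nu}\Big[N\rho(u,s)+\sum_kG_{k,i-1}\lambda_kh_k(u,m)\Big],$$

breaking ties in a fixed order. At each $m$, this map is a subgradient of a convex function of $s$. Trading a cost against an exponential potential in this way follows constrained online optimization [26].

**Proposition 4.** *For every law $P$, the output $U=T_I(S,M)$ has cost at most $\rho^*+1/n$ in expectation over the calibration sample. With probability at least $1-\delta$, every $|P(U\in A_j,M\in W)-t_jP(W)|$ is at most the first bound of Theorem 2, with $L=\log(4N^2(n+1)/\delta^2)$.*

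*Proof.* Compare the minimizer with any admissible $U^*$, for which every payoff has mean zero. Summing over the steps and averaging over the calibration sample gives

$$E\sum_kG_{k,n}+Nn\,E\rho(U,S)\le N+Nn\rho^*.$$

This proves the cost bound. It also shows that the expected total wealth is at most $N(n+1)$. By Markov's inequality, the total wealth is at most $2N(n+1)/\delta$ with probability at least $1-\delta/2$. Use this in place of Lemma 2 in App. B, and apply the union bound there with $\delta/2$. ∎

Unlike the scalar map, this map is not invertible, and its guarantee concerns transport cost rather than signal efficiency.
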